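# Classifying and generating arbitrary quantum multi-criticality by periodic driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which critical exponents the Berry curvature can have at a transition of a two-dimensional two-band insulator with a linearly coupled tuning parameter. The exponents are rational and obey an arithmetic selection rule. The four nearest-neighbor bond pulses of the standard Floquet-Chern insulator generate every allowed class, and any finite collection of point-like classes can coexist at one multi-critical point. With $N$ pulses, the smallest correlation-length exponent at an isolated band touching is of order $N^{-2}$.

*Introduction* — Near a topological phase transition (TPT) the Berry curvature develops peaks, whose height and widths define critical exponents [1]. Molignini, Chen and Chitra (MCC) studied these peaks in the four-step drive of Rudner *et al.* [2,3]. Besides the Dirac exponents $(\gamma,\nu_\parallel,\nu_\perp)=(2,1,1)$, they found numerically a nodal loop class with exponents $(3/2,1/2,1)$, and multi-critical points at which the two coexist. They also suggested that other drives could produce a hierarchy of nodal phases.

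Further classes have been identified model by model. These include crossings of order $n$, with exponents $(2/n,1/n,1/n)$ [4], and nodal loops in driven Kitaev models [5]. Degenerate crossings have also been studied through their Chern number jumps [6], normal forms [7] and splitting into Weyl points [8]. To our knowledge it was not known which exponents are possible, or which of them a local drive can reach.

In this Letter we answer both questions. Theorem 1 classifies the peaks for arbitrary analytic band touchings, including nodal lines. Theorem 2 generates all these classes with the pulses used by MCC, replacing their two coexisting classes by any finite number. Theorem 3 gives the optimal dependence on the number of pulses.

The tools have precedents. We use the classical resolution of plane singularities [9], and multi-scale concentration of curvature is known for Milnor fibers [10]. Theorem 3 adapts a standard example from the theory of Łojasiewicz exponents [11] by means of quantum signal processing [12]. Yu and Gao implemented signal processing with bond pulses to prepare topological states on finite tori [13]. Complete proofs are in the Supplementary Material.

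*Model* — Fermions hop on a bipartite square lattice, with one of the four bond types active at a time. Put $p=k_x-k_y$ and $q=k_x+k_y$, both modulo $2\pi$, and write $\mathbf k=(p,q)$. In the gauge where bond 1 lies inside the unit cell, the four pulses are

$$
e^{i\theta h(\varphi)},\qquad h(\varphi)=\cos\varphi\,\sigma_x+\sin\varphi\,\sigma_y,\qquad \varphi=0,\ p,\ p+q,\ q. \tag{1}
$$

A *word* is a finite product of pulses. Since $h^2=1$, every pulse area can be taken in $[0,2\pi)$. Any word is therefore the four-step cycle, repeated with different nonnegative hoppings. Words obey $V(-\mathbf k)=\sigma_xV(\mathbf k)\sigma_x$, which constrains them locally only at the four high-symmetry points (HSPs) $\mathbf k=-\mathbf k$.

As in Ref. [2], we detune the first pulse by $\delta$. The Floquet operator is

$$
U(\mathbf k,\delta)=V(\mathbf k)\,e^{i\delta\sigma_x}=n_0+i\,\mathbf n\cdot\boldsymbol\sigma , \tag{2}
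$$

with $V=v_0+i\mathbf v\cdot\boldsymbol\sigma$ a word. The gap at quasienergy $0$ or $\pi$ closes where $\mathbf n=0$, and nearby it is proportional to $|\mathbf n|$. The stroboscopic Berry curvature is $F=\hat{\mathbf n}\cdot(\partial_p\hat{\mathbf n}\times\partial_q\hat{\mathbf n})$.

*Peaks and critical exponents* — Consider any real-analytic family $\mathbf n(\mathbf k,\delta)$, static or driven, near a touching point $\mathbf k_0$. We assume that it is gapped for small $\delta\ne0$, that $\mathbf n(\cdot,0)\not\equiv0$, and that $\partial_\delta\mathbf n(\mathbf k_0,0)\neq0$. The last condition excludes reparametrizations such as $\delta\to\delta^3$, and it is automatic for Eq. (2). Then

$$
\mathbf n=\mathsf M(\mathbf k,\delta)\,\big(\delta-e(\mathbf k),\ f(\mathbf k),\ g(\mathbf k)\big)^{T}, \tag{3}
$$

with analytic $e,f,g$ and an invertible analytic matrix $\mathsf M$.

Let $\xi_\parallel\le\xi_\perp$ be the singular values of $\partial\hat{\mathbf n}/\partial\mathbf k$. They are the local inverse widths of a peak along and across its ridge. The exponents of a peak are defined by

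$$
|\mathbf n|\asymp|\delta|^{\Delta},\qquad |F|\asymp|\delta|^{-\gamma},\qquad \xi_{\parallel,\perp}\asymp|\delta|^{-\nu_{\parallel,\perp}},
$$

where $\asymp$ means equality up to bounded positive factors. The scaling law $\gamma=\nu_\parallel+\nu_\perp$ then follows from the identity $|F|=\xi_\parallel\xi_\perp$. What must be shown is that the exponents exist, and which values they take.

To locate the peaks we resolve the zeros of $(f,g)$ by blow-ups, that is, by repeated substitutions of the type $y\to xy$. The zero set becomes a finite union of curves $C$. Each is either an *exceptional curve*, lying over $\mathbf k_0$, or an arc of a nodal line. Choose coordinates $(\rho,s)$ with $C=\{\rho=0\}$, and let ord denote the order of vanishing in $\rho$. Define

$$
b=\operatorname{ord}(\mathbf k-\mathbf k_0),\quad A=1+\operatorname{ord}\det\frac{\partial\mathbf k}{\partial(\rho,s)},\quad D=\operatorname{ord}(f,g),
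$$

$$
E=\min(\operatorname{ord}e,\,D),\qquad G=\operatorname{ord}\nabla_{\mathbf k}e .
$$

Write $(f,g)=\rho^D[\mathbf w(s)+O(\rho)]$. For real $X$, let $\mathbf u(s,X)$ be the unit vector along $\mathsf M\,(X,\mathbf w(s))^T$, with $\mathsf M$ evaluated on $C$ at $\delta=0$. We call $C$ *active* if $\mathbf u$ has rank two somewhere. For an exceptional curve this means that the direction of $\mathbf w(s)$ is not constant. Such curves are called dicritical in singularity theory.

*Classification of the TPTs* — The active curves determine the critical behavior.

**Theorem 1.** (a) Each active curve produces a peak, for at least one sign of $\delta$. On it $\hat{\mathbf n}\to\pm\mathbf u(s,X)$, and

$$
\Delta=\frac DE,\qquad \gamma=\frac{A+D-E}{E},\qquad \nu_\parallel=\frac{\min(A-E+G,\ b+D-E)}{E},\qquad \nu_\perp=\gamma-\nu_\parallel . \tag{4}
$$

(b) These peaks carry all the Berry flux that concentrates at the band touching as $\delta\to0$.

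(c) For nodal arcs, $(b,A)=(0,1)$ and $\nu_\parallel=0$, and all integers $1\le E\le D$ occur. For exceptional curves, the values that occur are exactly

$$
b=m_1,\qquad A=1+\sum_{i=1}^r m_i,\qquad D=\sum_{i=1}^r m_i^2+\ell,\qquad \ell,E\in\Gamma,\quad 0<E\le D. \tag{5}
$$

Here $(m_1,\dots,m_r)$ is the multiplicity sequence of an arbitrary chain of blow-ups. The semigroup $\Gamma$ consists of the orders of analytic functions along the last curve of the chain. Apart from its order, $e$ is arbitrary.

Equation (5) lists all pairs $(\Delta,\gamma)$. If the gap closes linearly, $\Delta=1$, it lists all the exponents, because then $\gamma=A/D$ and $\nu_\parallel=b/D$. For $\Delta>1$ the division of $\gamma$ into $\nu_\parallel$ and $\nu_\perp$ also involves $G$, which is read off from $e$. The table gives examples with $\mathsf M=1$ and local momenta $(x,y)$.

| $e$ | $f+ig$ | $(m_i)$ | $\Delta$ | $\gamma$ | $\nu_\parallel$ | $\nu_\perp$ |
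|---|---|---|---|---|---|---|
| $0$ | $(x+iy)^n$ | $(1)$ | $1$ | $2/n$ | $1/n$ | $1/n$ |
| $0$ | $y+ix^r$ | $r$ ones | $1$ | $1+1/r$ | $1/r$ | $1$ |
| $0$ | $x^3+iy^2$ | $(2,1,1)$ | $1$ | $5/6$ | $1/3$ | $1/2$ |
| $\mathrm{Re}(x+iy)^d$, $d$ even | $(x+iy)(x^2+y^2)^{d/2}$ | $(1)$ | $1+1/d$ | $3/d$ | $1/d$ | $2/d$ |

The first row is the series of Ref. [4]. The theorem has three general consequences.

First, every peak obeys the selection rule

$$
\frac{\gamma+1}{\Delta}\in\Big\{3,\ \frac52,\ \frac73,\ \dots,\ 2+\frac1r,\ \dots\Big\}\ \cup\ \big((1,2]\cap\mathbb Q\big), \tag{6}
$$

and all these values occur. For example, no transition with a linearly closing gap has $3/2<\gamma<2$.

Second, only finitely many sets of exponents have $\Delta=1$ and $\nu_\parallel$ above a given positive bound. Exactly seven have $\nu_\parallel\ge1/3$:

$$
(\nu_\parallel,\nu_\perp)=(1,1),\ (\tfrac12,\tfrac12),\ (\tfrac12,1),\ (\tfrac13,\tfrac13),\ (\tfrac13,\tfrac12),\ (\tfrac13,\tfrac23),\ (\tfrac13,1).
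$$

Third, when $\Delta$ is unrestricted, every rational pair $0<\nu_\parallel\le\nu_\perp$ occurs at a touching of unit topological charge. Write the pair as $(\beta/E,\alpha/E)$ with $\alpha,\beta,E$ even, put $D=\alpha+E-1$, and take

$$
e=x^E,\qquad f=x^D,\qquad g=x^{D-\beta}y+y^D. \tag{7}
$$

The curve $x=\rho$, $y=s\rho^\beta$ is active, with $\mathbf w=(1,s)$, $b=1$, $A=\beta+1$ and $G=E-1$. Equation (4) gives the chosen pair. Since $D$ is odd, $f+ig$ winds once around the origin.

*Floquet nodal loop criticality* — The transition found by MCC is a special case. Let $V$ be the four-step cycle with equal areas $\theta$, and assume $\sin2\theta\ne0$. Multiplying the pulses gives

$$
V_{11}=1-\tfrac12\sin^22\theta\,(1+\cos p)(1+e^{-iq}),
$$

$$
V_{21}=\tfrac i2\sin2\theta\,(1+e^{iq})\big[\cos^2\theta\,(1+e^{ip})-\sin^2\theta\,(1+e^{-ip})\big].
$$

Thus $V=1$ on the lines $p=\pi$ and $q=\pi$. Off these lines, $v_y=v_z=0$ only at $\mathbf k=0$, so the drive is gapped for small $\delta\neq0$. Near $\mathbf k=(\pi+x,\pi+y)$ the leading terms are

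$$
e\simeq\tfrac12\sin2\theta\;xy,\qquad (f,g)\simeq-\tfrac14\sin2\theta\;xy\,\big(x\cos2\theta+y,\ x\sin2\theta\big).
$$

The two linear forms are independent, so the first exceptional curve is active, with $(b,A,D,E,G)=(1,2,3,2,1)$. A change of gauge only changes $\mathsf M$ and leaves these numbers unchanged.

Equation (4) therefore proves the fitted exponents $(3/2,1/2,1)$, and it adds the gap exponent $\Delta=3/2$. These are the exponents of the case $d=2$ in the last row of the table. The semi-Dirac touching, $r=2$ in the second row, has the same three exponents but $\Delta=1$. The gap exponent is thus needed to tell the two classes apart.

*Multi-critical points* — Longer words reach every class of Theorem 1.

**Theorem 2.** (a) Choose finitely many momenta $\mathbf k_j$, no two equal or opposite. At each, choose a quasienergy, $0$ or $\pi$, and analytic functions $(e_j,f_j,g_j)$ that vanish there, with $(f_j,g_j)$ having an isolated zero. At an HSP, take $e_j$ even and $f_j,g_j$ odd. Then there is a word $V$ with the following properties.

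- The drive (2) is gapped for all small $\delta\ne0$.
- At $\delta=0$ its bands touch exactly at the points $\pm\mathbf k_j$, at the chosen quasienergies.
- Its peaks at $\mathbf k_j$ have the same exponents and textures $\mathbf u$ as those of $(\delta-e_j,f_j,g_j)$.

(b) Every nodal arc class $(D,E)$ is generated by a drive that is gapped for small $\delta\ne0$ and whose bands touch exactly on the lines $q=\pm\pi/2$.

Every peak with $\nu_\parallel>0$ also occurs at an isolated zero, as shown in the Supplementary Material. Hence any finite list of such classes can coexist at one multi-critical point, distributed at will between the two gaps.

Placing Eq. (7) at a pair of opposite momenta gives a TPT at which the Chern number jumps by two. It has a peak with any prescribed rational $\nu_\parallel$ and $\nu_\perp$. Since these momenta are not HSPs, $F$ remains analytic at every HSP throughout this transition.

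*Optimal number of pulses* — An $N$-pulse word has hopping range proportional to $N$. Its dispersion along a curved valley can nevertheless vanish to order $N^2$.

**Theorem 3.** If $V$ has $N$ pulses, every peak at an isolated band touching has $\nu_\parallel\ge1/(8N^2)$. Conversely, for all positive integers $a,a'$ there is a word of $O(a+a')$ pulses that is gapped for small $\delta\ne0$ and has a touching with

$$
\Delta=\nu_\perp=1,\qquad \nu_\parallel=\frac1{aa'},\qquad\gamma=1+\frac1{aa'}.
$$

The touching has unit charge when $aa'$ is odd.

Taking $a=a'$ shows that the smallest $\nu_\parallel$ is of order $N^{-2}$. In these drives the dynamical exponent $\Delta/\nu_\parallel$ grows quadratically with the number of pulses.

Finally, we note the scope of these results. They concern clean, noninteracting two-band systems, and peaks that carry a nonvanishing Berry flux. The higher classes require tuning several pulse areas, as is usual at multi-critical points. Theorem 2 gives no bound on the length of its words. Within this scope, the bonds already used in the four-step drive suffice for every universality class.

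---

# Supplementary Material

## Scaling of the curvature near an active curve

Here we prove Theorem 1(a) and (b).

**Normal form.** Rotate $\mathbf n$ so that $\partial_\delta\mathbf n(\mathbf k_0,0)$ points along $\hat{\mathbf x}$. The implicit function theorem solves $n_x=0$ as $\delta=e(\mathbf k)$. Let $(f,g)$ be the value of $(n_y,n_z)$ at $\delta=e(\mathbf k)$. Then $n_x$ is a nonvanishing multiple of $\delta-e$, while $n_y-f$ and $n_z-g$ are multiples of $\delta-e$. This gives Eq. (3). Since the family is gapped for $\delta\neq0$, $e$ vanishes wherever $f=g=0$.

For the drive, near a point where $V=\pm1$, write

$$
V=\pm\big[R\,e^{-ie\sigma_x}+if\sigma_y+ig\sigma_z\big],\qquad R=\sqrt{1-f^2-g^2}. \tag{S1}
$$

Then $\pm n_x=R\sin(\delta-e)$, and $\pm(n_y,n_z)$ is $(f,g)$ rotated through the angle $\delta$. Thus $\mathsf M=\pm1$ wherever the bands touch at $\delta=0$.

**Resolution.** We work on a small closed disc around $\mathbf k_0$. There is a composition $\mathbf k=\boldsymbol\kappa(\cdot)$ of finitely many blow-ups of real points, after which $(f,g)$ is locally a monomial times a nonvanishing vector [9,14]. Additional blow-ups preserve this property, and we always blow up $\mathbf k_0$.

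Let $Z$ be the zero set of $(f,g)\circ\boldsymbol\kappa$. Call a point of $Z$ *special* if two curves cross there, or if the leading coefficient of $\mathbf k-\mathbf k_0$, $\det\mathrm D\boldsymbol\kappa$, $e$ or $\nabla e$ vanishes there. There are finitely many special points. If $e\equiv0$, we omit the last two conditions and set $\operatorname{ord}e=G=\infty$.

**The peak.** Near a nonspecial point put $X=(\delta-e)/\rho^D$. Equivalently,

$$
\delta=\Phi(\rho,s,X)\equiv e+X\rho^D=\rho^E\,[c(s,X)+O(\rho)]. \tag{S2}
$$

If $E<D$, then $c$ is the leading coefficient of $e$. If $E=D$, then $c$ is $X$ plus a function of $s$. Call $(s,X)$ *regular* if $s$ is nonspecial, $c\ne0$, and $\mathbf u$ has rank two at $(s,X)$. All estimates below are uniform on compact sets of regular points.

Put $t=|\delta|^{1/E}$ and $\rho=t\tau$. Equation (S2) becomes $\tau^E[c+O(t)]=\operatorname{sgn}\delta$. At $t=0$ it has a simple real root for at least one sign of $\delta$. Each such root continues to a nonvanishing analytic function $\tau(s,X,t)$. The peak consists of the momenta $\mathbf k(s,X,t)=\boldsymbol\kappa(t\tau,s)$.

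On the peak,

$$
\mathbf n=\rho^D\,\mathsf M\,\big(X,\ \mathbf w(s)+O(\rho)\big)^T .
$$

Hence $|\mathbf n|\asymp t^D$, and $\hat{\mathbf n}\to\pm\mathbf u$ together with its derivatives in $(s,X)$. Since $\mathbf u$ has rank two, the $\xi$'s are comparable to the inverse singular values of $\partial\mathbf k/\partial(s,X)$.

**The determinant.** We have $|\partial_\rho\Phi|\asymp t^{E-1}$. At fixed $\delta$ this gives $|\partial_X\rho|=|\rho^D/\partial_\rho\Phi|\asymp t^{D-E+1}$. Therefore

$$
\Big|\det\frac{\partial\mathbf k}{\partial(s,X)}\Big|\asymp t^{A-1}\,t^{D-E+1}=t^{A+D-E},
$$

which gives $\gamma$.

**The largest singular value.** On a nodal arc, $|\partial_s\mathbf k|\asymp1$, so $\nu_\parallel=0$. This agrees with Eq. (4), because $G\geq E-1$ there, with equality when $E<D$.

On an exceptional curve, $|\partial_\rho\boldsymbol\kappa|\asymp t^{b-1}$ and $\partial_s\boldsymbol\kappa=O(t^b)$. Thus $|\partial_X\mathbf k|\asymp t^{b+D-E}$. The other column is

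$$
\partial_s\mathbf k=\frac{\partial_\rho\Phi\;\partial_s\boldsymbol\kappa-\partial_s\Phi\;\partial_\rho\boldsymbol\kappa}{\partial_\rho\Phi}.
$$

The term $e$ in $\Phi$ contributes to the numerator a vector of length $|\det\mathrm D\boldsymbol\kappa|\,|\nabla e|\asymp t^{A-1+G}$. The term $X\rho^D$ contributes $O(t^{D-1+b})$. The norm of $\partial\mathbf k/\partial(s,X)$ is therefore comparable to $t^{\min(A-E+G,\,b+D-E)}$. This proves (a).

The function $\mathbf k(s,X,t)-\mathbf k_0$ is analytic and of order $t^b$, so its $(s,X)$ derivatives are $O(t^b)$. Hence

$$
\nu_\parallel\ge b/E, \tag{S3}
$$

with equality when $E=D$, by Eq. (4).

**No other flux.** The precise form of (b) is the following. For every $\eta>0$ there are a neighborhood of the touching set and compact sets of regular points such that, for all small $\delta$, the integral of $|F|$ over the neighborhood minus the corresponding peaks is below $\eta$.

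Suppose this fails. Shrinking the neighborhoods and exhausting the regular points, we obtain $\delta_j\to0$ and leftover regions $\mathcal R_j$ with $\int_{\mathcal R_j}|F|\ge\eta$. By the area formula, this integral is the integral over $\boldsymbol\omega\in S^2$ of the number of nondegenerate solutions of $\hat{\mathbf n}=\boldsymbol\omega$ in $\mathcal R_j$.

That number is uniformly bounded, because the fibers of a bounded subanalytic family have a bounded number of components [14]. By dominated convergence, it suffices to show that for almost every $\boldsymbol\omega$ it is zero for large $j$.

Take solutions $\mathbf k_j\in\mathcal R_j$ along a subsequence, and lift them to the blown-up surface. By compactness we may assume that they converge to a point $P\in Z$. Then $\boldsymbol\omega$ is parallel to $\mathsf M\,(X,\mathbf w(P))^T$ for some $X\in\mathbb R\cup\{\infty\}$, where $\mathbf w(P)$ is the nonvanishing vector of the resolution. We discard the following directions:

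- those with $P$ special, which form finitely many great circles;
- those with $X=\infty$ or $c=0$, which lie on finitely many curves;
- the critical values of $\pm\mathbf u$, which include everything coming from inactive curves.

These have measure zero, the last by Sard's theorem. For any other $\boldsymbol\omega$, the coordinates $(s_j,X_j)$ converge to a regular point. By Eq. (S2), $\rho_j/t_j$ approaches one of the roots $\tau$. Uniqueness in the implicit function theorem then places $\mathbf k_j$ on a part of a peak that was removed from $\mathcal R_j$. This contradiction proves (b). ∎

## Allowed values of the exponents

Here we prove Theorem 1(c). Nodal arcs are realized in Theorem 2(b), so we consider an exceptional curve $C$.

The curve is created by blowing up a chain of real points $P_1=\mathbf k_0,\dots,P_r$, each lying on the curve created by the previous one. Let $m_i$ be the smallest order along $C$ of a function vanishing at $P_i$. A *curvette* is the image in momentum space of a smooth arc crossing $C$ transversally at a general point. We use the following standard facts [9].

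- The multiplicities satisfy $m_1\ge\dots\ge m_r=1$, and $m_1\le\sum_{i>1}m_i$ if $r>1$.
- A curvette is an irreducible curve with multiplicity $m_i$ at $P_i$.
- Noether's formula holds: $\operatorname{ord}\phi=\sum_im_i\,\mathrm{mult}_{P_i}\phi$, where $\mathrm{mult}_{P_i}$ refers to the strict transform of $\{\phi=0\}$.

Thus $b=m_1$, and the equation of a curvette has order $\sum_i m_i^2$. The $i$th blow-up multiplies the Jacobian by the equation of its exceptional curve, which has order $m_i$ along $C$. Hence $A=1+\sum_im_i$.

**Necessity.** Let $C$ be active. Choose a general point $s_0$ at which the direction of $\mathbf w=(w_1,w_2)$ has nonzero derivative, and put

$$
\phi=w_2(s_0)\,f-w_1(s_0)\,g .
$$

Then $\operatorname{ord}\phi=D$. Moreover, $\phi/\rho^D$ vanishes on a smooth arc that crosses $C$ transversally at $s_0$. The real equation $\phi_0$ of the corresponding curvette therefore divides $\phi$. It follows that

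$$
\ell=D-\sum_i m_i^2=\operatorname{ord}(\phi/\phi_0)\in\Gamma .
$$

Finally, $E$ is the order of one of $e,f,g$, all of which vanish at $\mathbf k_0$. So $E\in\Gamma$ and $0<E\le D$.

**Sufficiency.** Given the data (5), take curvettes $\phi_0,\phi_1$ through two different general points of $C$, and a function $\chi$ of order $\ell$. Take any $e$ of order $E$, or of order at least $D$ if $E=D$. Put $(f,g)=\chi\,(\phi_0,\phi_1)$. The ratio $\phi_0/\phi_1$ is nonconstant on $C$, so $C$ is active and has the required orders.

It remains to make the zero of $(f,g)$ isolated, which also makes the family gapped for $\delta\ne0$. Replace $f$ by $f+|\mathbf k-\mathbf k_0|^{2L}$. The set $\{g=0\}$ has finitely many real half-branches. On each, the old $f$ either vanishes identically or has finite order. For large $L$ the new $f$ therefore has no zero on them except $\mathbf k_0$, while the orders along $C$ and $\mathbf w$ are unchanged. The same step moves any exceptional peak to an isolated zero. ∎

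**The selection rule.** Equation (4) gives $(\gamma+1)/\Delta=1+A/D$. On a nodal arc, $A/D=1/D\le1$. On an exceptional curve, $A>D$ is equivalent to

$$
\sum_im_i(m_i-1)+\ell<1 .
$$

This forces all $m_i=1$ and $\ell=0$, so that $A/D=1+1/r$. For a chain of $r$ ones, $\Gamma$ contains all nonnegative integers. The ratios $(r+1)/(r+\ell)$ with $\ell\ge1$ then exhaust the rationals in $(0,1]$. This proves Eq. (6).

**Finiteness.** Let $\Delta=1$ and $\nu_\parallel=m_1/D\ge\epsilon$. Since $D\ge m_1^2$, we have $m_1\le1/\epsilon$ and $D\le1/\epsilon^2$. Also $A\le D+1$, so there are finitely many possibilities.

For $\epsilon=1/3$, the case $m_1=1$ gives $(\nu_\parallel,\nu_\perp)=(1/D,r/D)$ with $1\le r\le D\le3$. If $m_1>1$, then $3m_1\ge D\ge m_1^2+m_1$. This leaves only the chain $(2,1,1)$ with $D=6$. Together these are the seven pairs in the main text.

## Construction of the driving protocols

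Here we prove Theorem 2. A *jet* is a Taylor expansion truncated at a fixed order $L$. At an HSP we require jets to obey $V(-\mathbf k)=\sigma_xV(\mathbf k)\sigma_x$.

**Lemma.** Mark finitely many momenta, no two equal or opposite.

(i) Any prescribed $SU(2)$-valued jets at these momenta are the jets of a single word.

(ii) Let $\mathbf k_*$ be neither equal nor opposite to a marked momentum. There is a smooth family of words $W_{\boldsymbol\lambda}$, with $W_0\equiv1$, that has trivial jets at the marked momenta and satisfies $W_{\boldsymbol\lambda}(\mathbf k_*)=e^{i\boldsymbol\lambda\cdot\boldsymbol\sigma}$. Here $\boldsymbol\lambda\in\mathbb R^3$ is small, and it lies along $\hat{\mathbf x}$ if $\mathbf k_*$ is an HSP.

Both statements also hold in the single variable $q$, for words made from $h(0)$ and $h(q)$.

*Proof.* Let $\mathfrak g$ be the real Lie algebra generated by the four matrices $ih(\varphi)$. Define

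$$
\mathcal E=\{\psi: i\psi\sigma_x\in\mathfrak g\},\qquad \mathcal O=\{\psi:i\psi\sigma_y\in\mathfrak g\}.
$$

Commuting with $i\sigma_x$ shows that $\mathcal O$ also describes the $\sigma_z$ component. It further shows that $\sin\varphi\in\mathcal O$, and hence $\cos\varphi\in\mathcal E$, for each bond. The Pauli commutators give $\mathcal E\,\mathcal O\subset\mathcal O$ and $\mathcal O\,\mathcal O\subset\mathcal E$.

Thus $\mathcal O$ contains all polynomials in $\cos p,\cos q$ multiplied by $\sin p$ or $\sin q$. These span the odd trigonometric polynomials. Next, $\mathcal E$ contains all polynomials in $\cos p,\cos q$ multiplied by $\sin^2p$, $\sin^2q$ or $\sin p\sin q$. Together with $1,\cos p,\cos q$ and $\cos(p+q)$, these span the even trigonometric polynomials.

Trigonometric polynomials interpolate arbitrary jets at finitely many points. After symmetrizing, it follows that $\mathfrak g$ maps onto the Lie algebra of the group of jets at the marked momenta. This group is connected, being an extension of a product of copies of $SU(2)$ and $U(1)$ by a connected nilpotent group. A connected Lie group is generated by any one-parameter subgroups whose generators generate its Lie algebra [15]. This proves (i).

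For (ii), also mark $\mathbf k_*$, with order zero. Each of the countably many orderings of bonds defines a smooth map from the pulse areas to the group of jets. By (i) their images cover the group, so by Sard's theorem one of the maps has a regular point $\boldsymbol\theta_0$.

The implicit function theorem gives areas $\boldsymbol\theta(\boldsymbol\lambda)$ that keep the marked jets fixed and multiply the value at $\mathbf k_*$ on the left by $e^{i\boldsymbol\lambda\cdot\boldsymbol\sigma}$. Multiplying this word on the right by the inverse of the word at $\boldsymbol\theta_0$ gives $W_{\boldsymbol\lambda}$. The argument in one variable is the same. ∎

**Isolated touchings.** Resolve each pair $(f_j,g_j)$, and choose $L$ larger than every $D$ that appears. Use the Lemma to match the matrix (S1) to order $L$ at each $\mathbf k_j$, with the sign given by the chosen quasienergy. At any remaining HSP prescribe $V=i\sigma_x$.

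On the blown-up surface, an error $O(|\mathbf k-\mathbf k_j|^{L+1})$ is the local monomial of $(f_j,g_j)$ times a function vanishing on $Z$. The zero therefore stays isolated, and the same blow-ups resolve it. The quantities $b,A,D,E$ and $\mathbf w$ are unchanged.

The error in $\nabla e$ has order greater than $D$. Since $G$ affects Eq. (4) only when $G<D+b-A<D$, the exponents are unchanged too.

It remains to remove any other touchings. Delete small discs around the points $\pm\mathbf k_j$ and the HSPs, and call the remaining compact set $K$. By compactness, a finite product $W_{\boldsymbol\lambda}$ of families from the Lemma makes $\boldsymbol\lambda\mapsto W_{\boldsymbol\lambda}(\mathbf k)V(\mathbf k)$ a submersion for all $\mathbf k$ near $K$ and all small $\boldsymbol\lambda$.

The solutions of $W_{\boldsymbol\lambda}V=\pm1$ then have codimension three in $(\boldsymbol\lambda,\mathbf k)$ space. Since $\mathbf k$ is two-dimensional, almost every small $\boldsymbol\lambda$ admits no solution in $K$.

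In the disc around $\mathbf k_j$, the change of $V$ is $O(|\boldsymbol\lambda|\,|\mathbf k-\mathbf k_j|^{L+1})$, while $|(f,g)|\gtrsim|\mathbf k-\mathbf k_j|^L$. No new zero of $(f,g)$ appears there. The gapped HSPs stay gapped. By Eq. (3) inside the discs and by continuity outside them, the drive is gapped for small $\delta\neq0$. This proves (a).

**Nodal lines.** Put $y=q-\pi/2$. By the Lemma in one variable, there are words

$$
W_1(q)=e^{-iy^E\sigma_x}+O(y^{D+1}),\qquad W_2(q)=e^{iy^D\sigma_y}+O(y^{D+1}),
$$

with $W_1=i\sigma_x$ and $W_2=1$ at $q=0$ and $q=\pi$. For small $\mu>0$ take

$$
V=W_1\,e^{i\mu h(p)}\,W_2\,e^{-i\mu h(p)} .
$$

Then $e=y^E+O(y^D)$ and $(f,g)=y^D\mathbf w(p)+O(y^{D+1})$. Up to the sign of its second component,

$$
\mathbf w(p)=\big(1-2\sin^2\mu\cos^2p,\ \ \sin2\mu\cos p\big).
$$

This vector never vanishes and its direction varies. The line is therefore active, with the required $(D,E)$, and $V\neq\pm1$ at the HSPs.

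Other touchings are removed as before, using families of one-variable words with trivial jets of order $D$ at $q=\pi/2$. Their conjugates by fixed words remain trivial to this order on both lines $q=\pm\pi/2$. At any other momentum that is not an HSP, words take all values in $SU(2)$. The conjugated families therefore supply all three directions needed for the submersion. This proves (b). ∎

## Bounds in terms of the number of pulses

Here we prove Theorem 3.

**Lower bound on $\nu_\parallel$.** We use a theorem of Gwoździewicz [16]. If a real polynomial $P$ of degree $d$ in two variables has an isolated zero at the origin, then $|P(\mathbf z)|\gtrsim|\mathbf z|^{(d-1)^2+1}$ nearby.

Near a touching, $|\mathbf v|^2\asymp1\mp v_0$. This is a trigonometric polynomial of degree at most $N$ in each of $p$ and $q$. Passing to tangents of half-angles about $\mathbf k_0$ and clearing denominators gives a polynomial of degree at most $4N$. Hence $|\mathbf v|\gtrsim|\mathbf k-\mathbf k_0|^{8N^2}$.

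On a peak, $|\mathbf v|=O(t^E)$ and $|\mathbf k-\mathbf k_0|\asymp t^b$. Thus $E\le8N^2b$, and Eq. (S3) gives $\nu_\parallel\ge1/(8N^2)$.

**Building blocks.** We use the following form of the signal processing theorem [12]. Let $P$ be a real even polynomial of degree $2a$, bounded by one in modulus on $[-1,1]$, and let $T=e^{-ip\sigma_z/2}$. Then there are real angles $\theta_j$ such that

$$
\tfrac12\operatorname{Tr}\Big[e^{i\theta_0\sigma_x}\prod_{j=1}^{2a}T\,e^{i\theta_j\sigma_x}\Big]=P\big(\cos\tfrac p2\big).
$$

Because $Te^{i\theta\sigma_x}T=e^{i(\theta+\pi/2)h(p)}e^{-i\pi\sigma_x/2}$, this product is a word of $2a+1$ pulses. Taking $P(z)=(2z^2-1)^a$ gives a word $Q_a(p)$ with half-trace $\cos^ap$.

For any word $W=\phi+i\mathbf r\cdot\boldsymbol\sigma$,

$$
-W^2=1-2\phi^2-2i\phi\,\mathbf r\cdot\boldsymbol\sigma .
$$

This is again a word, and it equals the identity exactly on the curve $\phi=0$.

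Work at $\mathbf k_0=(\pi/2,\pi/2)$, with local coordinates $x=\cos p$ and $y=\cos q$. There $h(0)=\sigma_x$ and $h(p)=\sigma_y$, so three pulses produce any rotation. If $\phi(\mathbf k_0)=0$, let $S_j(W)$ denote $-W^2$ conjugated by three pulses so that $\mathbf r(\mathbf k_0)$ points along the axis $j$.

**The word.** Define

$$
W=i\sigma_x\,S_x\big(Q_a(p)\big)\,S_x\big(Q_1(q)\big),\qquad V=S_y(W)\,S_z\big(Q_{a'}(q)\big).
$$

The word $V$ has $O(a+a')$ pulses. The half-trace of $W$ is $\phi=x^au_1+yu_2$, with analytic functions $u_1,u_2$ equal to $2$ at $\mathbf k_0$. Hence $(x,\phi)$ are local coordinates. Moreover, $y^{a'}$ is a nonvanishing multiple of $x^{aa'}$ plus a multiple of $\phi$.

The vector part of $V$ is

$$
\mathbf v=\phi\,\mathbf c_1+y^{a'}\mathbf c_2,\qquad \mathbf c_1(\mathbf k_0)=-2\hat{\mathbf y},\qquad \mathbf c_2(\mathbf k_0)=-2\hat{\mathbf z},
$$

with analytic $\mathbf c_1,\mathbf c_2$. The detuning adds $\delta\,\mathbf c_0$, where $\mathbf c_0=\hat{\mathbf x}$ at the touching. These three vectors are independent, so Eq. (3) holds with $(e,f,g)=(0,\phi,x^{aa'})$. This is the second row of the table with $r=aa'$. Its winding number is $\pm1$ when $r$ is odd.

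**The gap elsewhere.** Replace $V$ by $Y^{-1}VY$, where

$$
Y=e^{i\lambda\sigma_x}e^{i\mu h(p)}e^{i\mu'h(q)},\qquad 0<\mu<\mu'\ll1 .
$$

This adds six pulses. Up to conjugation, the Floquet operator becomes $Ve^{i\delta\,\mathbf m\cdot\boldsymbol\sigma}$, with $\mathbf m\cdot\boldsymbol\sigma=Y\sigma_xY^{-1}$. Since $\mathbf m$ is close to $\hat{\mathbf x}$, the local form at $\mathbf k_0$ is preserved.

A gap can close at small $\delta\ne0$ only where $\mathbf v\ne0$, $\mathbf v\parallel\mathbf m$ and $|\mathbf v|=|\sin\delta|$. It therefore suffices to choose $\lambda$ so that the first two conditions hold at finitely many momenta.

The equation $\mathbf m=\hat{\mathbf x}$ requires

$$
|\sin\mu\sin p|=|\sin\mu'\sin q|,\qquad |\sin2\mu\sin p|=|\sin2\mu'\sin q| .
$$

Since $\cos\mu\ne\cos\mu'$, it holds only at the HSPs.

Next, $\mathbf v\parallel\mathbf m$ implies $v_x^2=m_x^2|\mathbf v|^2$, an equation independent of $\lambda$. This equation does not hold identically, because near $\mathbf k_0$ the vector $\mathbf v$ lies almost in the $yz$ plane. Its solutions thus form a semialgebraic set of dimension at most one.

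On that set, away from the HSPs and the zeros of $\mathbf v$, both vectors have nonzero projections on the $yz$ plane. Parallelism of these projections fixes $2\lambda$ modulo $\pi$ as a semialgebraic function of $\mathbf k$. A semialgebraic function on a curve has only finitely many infinite fibers. Any value of $\lambda$ that avoids these fibers gives a drive that is gapped for all small $\delta\ne0$. ∎
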